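\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\SDC}{\Sigma^1_1\text{-}\mathsf{DC}_0}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathsf{CA}_0}
\newcommand{\wAC}{\mathsf{weak}\text{-}\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\wRFN}{\omega\mathsf{RFN}}
\newcommand{\WO}{\mathsf{WO}}
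\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Deriving $\Delta^1_1$-comprehension from $\Pi^1_2$-axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory $\ATR$ is axiomatized by a $\Pi^1_2$-sentence, and it proves $\Delta^1_1$-comprehension and $\Sigma^1_1$-choice.
We show that it is the weakest such theory: every $\Sigma^1_3$-axiomatized extension of $\ACA$ that proves $\Delta^1_1$-comprehension proves $\ATR$.
Thus no $\Pi^1_2$-sentence lies strictly between $\DCA$ and $\ATR$, and a model of $\ACA$ satisfies $\ATR$ exactly when $\Delta^1_1$-comprehension holds in all its $\Sigma^1_2$-elementary extensions.
As an application, $\omega$-model reflection is invertible with a set parameter on the cone above a $\Pi^1_2$-sentence $\chi$ if and only if $\chi$ implies $\ATR$.
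This answers the relativized form of a question of Ichikawa.
The parameter-free form remains open, and we reduce it to the provability of weak $\Sigma^1_1$-choice.
\end{abstract}

\maketitle

\section{Introduction}

The systems $\SAC$, $\DCA$ and $\wAC$ are the classical theories of hyperarithmetic analysis: each has the class $\mathrm{HYP}$ of hyperarithmetical sets as its least $\omega$-model.
They are listed in decreasing order of strength, and the implications are strict by theorems of Steel~\cite{Ste78} and Van Wesep~\cite{VW77}.
In one sense all three are weak, since $\SAC$ is $\Pi^1_2$-conservative over $\ACA$ by a theorem of Barwise and Schlipf~\cite{BS75}; see also~\cite[Theorem~IX.4.4]{Sim09}.
In particular, none of them is axiomatized by $\Pi^1_2$-sentences.
They do follow from the $\Pi^1_2$-sentence $\ATR$~\cite[Theorem~V.8.3]{Sim09}, but this raises the proof-theoretic ordinal from $\varepsilon_0$ to $\Gamma_0$.

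Many of the theorems studied in reverse mathematics are $\Pi^1_2$-sentences, and we ask whether a weaker one could imply these principles.
The known obstruction is that such a sentence must fail in $\mathrm{HYP}$; see Hashimoto~\cite[Theorem~5.5]{Has24} and Ichikawa~\cite[Proposition~4.2]{Ich26}.
This leaves much room below $\ATR$.
For example, the $\Sigma^1_1$-sentence asserting that the Harrison ordering is ill-founded fails in $\mathrm{HYP}$, although it holds in the $\omega$-model of the sets arithmetical in a descending sequence.
Our main result gives the exact bound.

\begin{theorem}\label{thm:A}
Let $T$ be $\ACA$ together with any set of $\Sigma^1_3$-sentences.
If $T$ proves $\DCA$, then $T$ proves $\ATR$.
In particular, $\ATR$ is the weakest $\Pi^1_2$-axiomatized theory that proves $\DCA$, and also the weakest one that proves $\SAC$.
\end{theorem}

The axioms of $T$ need be neither true nor computably enumerable.
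The class $\Sigma^1_3$ cannot be replaced by $\Pi^1_3$, since $\SAC$ is itself $\Pi^1_3$-axiomatized.
Theorem~\ref{thm:A} characterizes $\ATR$ without mentioning well-orderings or transfinite recursion.
It is also a general tool for reversals: to derive $\ATR$ from a $\Pi^1_2$-theorem, it suffices to derive $\Delta^1_1$-comprehension.
In Section~\ref{sec:main} we restate it as a conservation theorem and as a description of the models of $\ATR$ (Corollaries~\ref{cor:cons} and~\ref{cor:models}).

Since $\DCA$ proves $\wAC$, Theorem~\ref{thm:A} follows from the next result.

\begin{theorem}\label{thm:B}
Let $T$ be $\ACA$ together with any set of $\Sigma^1_3$-sentences.
If $T$ proves $\wAC$, then $T+\DCA$ proves $\ATR$.
\end{theorem}

Here weak choice cannot be replaced by the still weaker jump iteration principle $\JI$ of Montalb\'an~\cite{Mon06} (Proposition~\ref{prop:JI}).

The idea of the proof is as follows.
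Fix a well-ordering $\alpha$.
Weak choice proves that for each $N$ there is a guess at the first $N$ bits of the jump hierarchy along $\alpha$ that no partial hierarchy refutes.
If this follows from $\Pi^1_2$-axioms, then such a guess can be found in at most $k$ attempts, where $k$ is a standard number independent of $N$.
Consider the last attempt that is reached for unboundedly many $N$.
The guesses made at this attempt for large $N$ are never refuted, and they form a $\Sigma^1_1$-set.
They may disagree with one another, but we show that they disagree below $a\in\alpha$ exactly when there is no hierarchy up to $a$.
So the set of levels reached by hierarchies is $\Delta^1_1$, and transfinite induction applies to it.

The bound $k$ comes from the witnessing theorem of Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti~\cite{KPT91}, which we adapt in Section~\ref{sec:kpt}.
The closest earlier use of it is by Cook and Thapen~\cite{CT06}, who show, partly under cryptographic assumptions, that weak theories of bounded arithmetic do not prove replacement, unique replacement or $\Delta^b_1$-comprehension.
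Kraj\'{\i}\v{c}ek~\cite{Kra20} uses a bounded number of attempts to distinguish the two sides of a disjoint $\mathrm{NP}$-pair, and Dzhafarov, Hirschfeldt and Reitzes~\cite{DHR22} obtain bounds of the same kind for reduction games between $\Pi^1_2$-problems.
Passing to the largest count that occurs infinitely often is a familiar device in computability theory; it appears in Meyer's proof that sequences of bounded conditional complexity are computable (see~\cite{Lov69}).

Our last result concerns the problem that led to Theorem~\ref{thm:A}.
Let $\wRFN(T)$ be the statement that every set belongs to a countable coded $\omega$-model of $T$.
Following Ichikawa~\cite{Ich26}, we say that $\omega$-model reflection is \emph{invertible on the cone above} a $\Pi^1_2$-sentence $\chi$ if every $\Pi^1_2$-sentence that implies $\chi$ over $\ACA$ is equivalent over $\ACA$ to some $\wRFN(\ACA+\psi)$.
He proves this for $\chi=\ATR$, and notes that the proof allows parameters~\cite[Theorem~1.1 and Section~3]{Ich26}.
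He asks whether every such $\chi$ implies $\ATR$~\cite[Question~6.1]{Ich26}, and observes that it is open even whether $\chi$ must imply $\SAC$.
By Theorem~\ref{thm:A}, these two problems are the same.
We solve them when the sentences of the cone may contain a set parameter (Definition~\ref{def:inv}).

\begin{theorem}\label{thm:C}
For every $\Pi^1_2$-sentence $\chi$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\ACA+\chi$ proves $\ATR$.
\item $\omega$-model reflection is invertible with a parameter on the cone above $\chi$.
\item $\omega$-model reflection is invertible on the cone above $\chi$, and $\ACA+\chi$ proves $\wAC$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:inv}.
We do not settle the parameter-free question, which amounts to asking whether the second clause of~(iii) is redundant.

\section{Preliminaries}\label{sec:prelim}

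Our reference for subsystems of second-order arithmetic is Simpson~\cite{Sim09}.
We fix a pairing function and put $(W)_n:=\{m:\langle m,n\rangle\in W\}$.
Formulas are classified up to equivalence over $\ACA$; thus each class $\Sigma^1_n$ with $n\ge1$ is closed under conjunction, disjunction and existential quantifiers of both sorts.

The theory $\SAC$ is $\ACA$ together with the scheme
\[
\forall n\exists Y\theta(n,Y)\to\exists W\forall n\,\theta(n,(W)_n)
\]
for arithmetical $\theta$; by pairing, this yields the scheme for $\Sigma^1_1$-formulas.
In $\wAC$, the premise is strengthened to $\forall n\exists!Y\theta(n,Y)$, with $\theta$ arithmetical.
The theory $\DCA$ is $\ACA$ together with the statement that $\{n:\varphi(n)\}$ exists whenever a $\Sigma^1_1$-formula $\varphi(n)$ is equivalent for all $n$ to a $\Pi^1_1$-formula.
All three schemes allow number and set parameters.
We have $\ATR\vdash\SAC$ and $\SAC\vdash\DCA$~\cite[Theorem~V.8.3 and Lemma~VII.6.6]{Sim09}.
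Also $\DCA\vdash\wAC$, since if each $n$ has a unique witness, then ``$m$ belongs to the witness for $n$'' is $\Delta^1_1$.
Using universal formulas, we regard $\ACA$, $\DCA$ and $\SAC$ as single sentences.

Let $\alpha$ be a linear order and $X$ a set.
For $a\in\alpha$ and a set $H$, put $H^{<a}:=\{\langle m,b\rangle\in H:b<_\alpha a\}$, and define $H^{\le a}$ similarly.
We call $H$ a \emph{hierarchy up to $a$} (along $\alpha$, over $X$) if
\[
H=H^{\le a}\quad\text{and}\quad(H)_b=(X\oplus H^{<b})'\ \text{ for all }b\le_\alpha a,
\]
where $'$ is the Turing jump.
This condition is arithmetical in $H$, $a$, $\alpha$ and $X$.
Over $\ACA$, the theory $\ATR$ is axiomatized by the $\Pi^1_2$-sentence saying that for every well-ordering $\alpha$, every $X$ and every $a\in\alpha$ there is a hierarchy up to $a$; see~\cite[Theorem~VIII.3.15]{Sim09} and~\cite[Section~2]{MM11}.

\begin{lemma}\label{lem:hier}
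$\ACA$ proves the following for every well-ordering $\alpha$ and every set $X$.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is a hierarchy up to $a$ and $b\le_\alpha a$, then $H^{\le b}$ is the unique hierarchy up to $b$.
\item Let $a\in\alpha$, and let $S$ be a set such that $(S)_b=(H)_b$ whenever $b<_\alpha a$ and $H$ is a hierarchy up to $b$. Then there is a hierarchy up to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $H^{\le b}$ is a hierarchy up to $b$.
Two distinct hierarchies up to $b$ would differ at a least level, which the recursion equation forbids.

(ii) For $b\in\alpha$ put $S_b:=S^{<b}\cup\{\langle m,b\rangle:m\in(X\oplus S^{<b})'\}$.
Suppose that $(S)_c=(X\oplus S^{<c})'$ for all $c<_\alpha b$.
Then $S_b$ is a hierarchy up to $b$.
If moreover $b<_\alpha a$, the hypothesis gives $(S)_b=(S_b)_b=(X\oplus S^{<b})'$.
By arithmetical transfinite induction, this equation holds for all $b<_\alpha a$, and so $S_a$ is a hierarchy up to $a$.
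\end{proof}

\section{\texorpdfstring{A witnessing lemma for $\Pi^1_2$-axioms}{A witnessing lemma for Pi12-axioms}}\label{sec:kpt}

In this section we put the theorem of~\cite{KPT91} into the form that we need.
The proof is the usual compactness argument, as in~\cite[Section~2]{CT06}.
The point is that although $\Pi^1_2$-axioms need not have definable Skolem functions, the set of possible values of each attempt is $\Sigma^1_1$.

An \emph{arithmetical term} in variables $\vec v$ is a set term $\{m:\varphi(m,\vec v)\}$ or a number term $\mu m\,\varphi(m,\vec v)$, where $\varphi$ is arithmetical and has no other free variables.
The number term denotes the least $m$ with $\varphi(m,\vec v)$, or $0$ if there is none.
Over $\ACA$, all terms have values, and substituting terms into an arithmetical formula again gives an arithmetical formula.

Let $\U\models\ACA$, and let $A$ be a collection of numbers and sets of $\U$.
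The \emph{hull} of $A$ is the substructure $\N$ of $\U$ consisting of the values of arithmetical terms at tuples from $A$.
It includes $A$ and, by substitution, is closed under arithmetical terms.
Closure under number terms and the Tarski--Vaught argument show that arithmetical formulas are absolute between $\N$ and $\U$.
Hence $\Pi^1_1$-formulas with parameters in $\N$ that hold in $\U$ also hold in $\N$; this covers the basic axioms and the induction axiom.
Closure under set terms gives arithmetical comprehension, so $\N\models\ACA$.

\begin{lemma}\label{lem:kpt}
Let $\xi(U,V,C)$ and $\theta(n,Y,\vec Z)$ be arithmetical formulas and $\pi(\vec Z)$ a $\Pi^1_1$-formula, with all free variables displayed; the list $\vec Z$ may contain variables of both sorts.
Put $T_\xi:=\ACA+\forall U\exists V\xi(U,V,C)$, with $C$ regarded as a constant, and suppose that
\[
T_\xi\vdash\forall\vec Z\bigl(\pi(\vec Z)\to\exists n\forall Y\neg\theta(n,Y,\vec Z)\bigr).
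\]
Then there are $k\in\omega$ and $\Sigma^1_1$-formulas $Q_0(n,\vec Z),\dots,Q_k(n,\vec Z)$, which may contain $C$, such that $T_\xi$ proves the universal closures of the following formulas.
\begin{enumerate}[label=(Q\arabic*),leftmargin=3.6em]
\item\label{Q1} $\exists n\,Q_0(n,\vec Z)$.
\item\label{Q2} $Q_j(n,\vec Z)\land\theta(n,Y,\vec Z)\to\exists n'\,Q_{j+1}(n',\vec Z)$, for each $j<k$.
\item\label{Q3} $\pi(\vec Z)\to\neg\exists n\,Q_k(n,\vec Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take new set variables $V_i$ and $Y_i$ for $i\in\omega$.
List all set terms in $C$, $\vec Z$ and these variables as $s_0,s_1,\dots$, and all number terms as $t_0,t_1,\dots$, with repetitions allowed, in such a way that $V_l$ and $Y_l$ occur in $s_i$ and $t_i$ only if $l<i$.
Let $\rho_i$ be the arithmetical formula $\xi(s_i,V_i,C)\land\theta(t_i,Y_i,\vec Z)$, and put
\[
Q_j(n,\vec Z):\equiv\exists V_0\exists Y_0\dots\exists V_{j-1}\exists Y_{j-1}\Bigl(\bigwedge_{i<j}\rho_i\land n=t_j\Bigr).
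\]
Then~\ref{Q1} holds because $t_0$ has a value.
For~\ref{Q2}, take witnesses for $Q_j(n,\vec Z)$.
They determine the value of $s_j$, and the axiom of $T_\xi$ gives $V_j$ with $\xi(s_j,V_j,C)$.
With $Y_j:=Y$ we have $\rho_j$, and the value of $t_{j+1}$ is the required $n'$.

Suppose that~\ref{Q3} is unprovable for every $k$.
By compactness, there is a model of $\ACA$ with elements $C,\vec Z,V_0,Y_0,V_1,Y_1,\dots$ satisfying $\pi(\vec Z)$ and all the formulas $\rho_i$.
Let $\N$ be the hull of these elements.
Then $\N$ satisfies $\ACA$, $\pi(\vec Z)$ and every $\rho_i$.
Each set of $\N$ is the value of some $s_i$, so $\N\models T_\xi$.
Each number of $\N$ is the value of some $t_i$, so $\N\models\forall n\exists Y\theta(n,Y,\vec Z)$.
This contradicts the hypothesis.
\end{proof}

We read $Q_j(n,\vec Z)$ as saying that $n$ is a possible attempt after $j$ refuted attempts, and $\theta(n,Y,\vec Z)$ as saying that $Y$ refutes $n$.

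\section{\texorpdfstring{From $\Delta^1_1$-comprehension to $\ATR$}{From Delta11-comprehension to ATR0}}\label{sec:main}

We first describe the consequence of weak choice to which Lemma~\ref{lem:kpt} will be applied.
We write $n[x]$ for the $x$-th binary digit of $n$, and $H(x)$ for the value at $x$ of the characteristic function of $H$.

\begin{definition}
Let $\alpha$ be a linear order, $X$ a set and $N$ a number.
A number $n$ and a set $H$ \emph{disagree at $b\in\alpha$} if $n[x]\ne H(x)$ for some $x<N$ of the form $\langle m,b\rangle$.
Let $\theta(n,H,\alpha,X,N)$ be the arithmetical formula saying that, for some $a\in\alpha$, the set $H$ is a hierarchy up to $a$ and $a$ is the least element of $\alpha$ at which $n$ and $H$ disagree.
\end{definition}

\begin{lemma}\label{lem:guess}
$\ACA$ proves the following for every well-ordering $\alpha$ and all $X$ and $N$, where $\theta(n,H)$ abbreviates $\theta(n,H,\alpha,X,N)$.
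\begin{enumerate}[label=(\roman*)]
\item For each $n$ there is at most one $H$ with $\theta(n,H)$.
\item If $n$ disagrees at $b$ with a hierarchy up to $b$, then $\exists H\theta(n,H)$.
\item There is no $W$ with $\forall n\,\theta(n,(W)_n)$.
\end{enumerate}
Hence $\wAC$ proves
\begin{equation}\label{eq:guess}
\forall\alpha\forall X\forall N\bigl(\WO(\alpha)\to\exists n\forall H\neg\theta(n,H,\alpha,X,N)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
(i) Suppose that $\theta(n,H)$ and $\theta(n,G)$ hold with witnesses $a\le_\alpha b$, respectively.
By Lemma~\ref{lem:hier}(i), $H=G^{\le a}$.
So $n$ and $G$ disagree at $a$, and the minimality of $b$ gives $a=b$ and $H=G$.

(ii) Let $G$ be the given hierarchy, and let $a\le_\alpha b$ be least such that $n$ and $G$ disagree at $a$.
Then $\theta(n,G^{\le a})$.

(iii) Suppose that $W$ is such a set.
Let $n$ be the number such that $n[x]=1$ if and only if $x<N$ and $x\in(W)_l$ for some $l$.
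Put $H:=(W)_n$.
For some $a$, the set $H$ is a hierarchy up to $a$ and $n[x]\ne H(x)$ for some $x=\langle m,a\rangle<N$.
If $x\in H$, then $n[x]=1$, so we must have $x\notin H$ and $n[x]=1$.
Thus $x\in(W)_l$ for some $l$, and $(W)_l$ is a hierarchy up to some $b\ge_\alpha a$.
By Lemma~\ref{lem:hier}(i), $x\in H$, a contradiction.

Finally, if $\WO(\alpha)$ and $\forall n\exists H\theta(n,H)$, then weak choice applies by~(i), and its conclusion contradicts~(iii).
\end{proof}

The next lemma is where $\Delta^1_1$-comprehension is used.
It says that hierarchies exist as soon as their bits can be predicted by a total $\Sigma^1_1$-relation, even a many-valued one.

\begin{lemma}\label{lem:cut}
Let $R(x,e)$ be a $\Sigma^1_1$-formula, possibly with parameters.
Then $\DCA$ proves the following.
Suppose that $\alpha$ is a well-ordering, $X$ is a set, and
\begin{enumerate}[label=(R\arabic*),leftmargin=3.6em]
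\item\label{R1} $R(x,0)\lor R(x,1)$ for every $x$;
\item\label{R2} if $H$ is a hierarchy up to $b$, $x=\langle m,b\rangle$, $e\le1$ and $R(x,e)$, then $H(x)=e$.
\end{enumerate}
Then there is a hierarchy up to every $a\in\alpha$.
\end{lemma}

\begin{proof}
For $a\in\alpha$, let $I(a)$ say that there is a hierarchy up to $a$, and put
\[
J(a):\equiv\exists b<_\alpha a\,\exists m\bigl(R(\langle m,b\rangle,0)\land R(\langle m,b\rangle,1)\bigr).
\]
Both formulas are $\Sigma^1_1$.
By~\ref{R2},
\begin{equation}\label{eq:one}
\forall b<_\alpha a\,I(b)\to\neg J(a).
\end{equation}
We also claim that
\begin{equation}\label{eq:two}
\neg J(a)\to I(a).
\end{equation}
Assume $\neg J(a)$.
For $x=\langle m,b\rangle$ with $b<_\alpha a$, we have $R(x,1)\leftrightarrow\neg R(x,0)$ by~\ref{R1}.
So the set $S:=\{\langle m,b\rangle:b<_\alpha a\land R(\langle m,b\rangle,1)\}$ exists by $\Delta^1_1$-comprehension.
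By~\ref{R1} and~\ref{R2}, $(S)_b=(H)_b$ whenever $b<_\alpha a$ and $H$ is a hierarchy up to $b$.
Lemma~\ref{lem:hier}(ii) gives $I(a)$, which proves~\eqref{eq:two}.

By Lemma~\ref{lem:hier}(i), $I(a)$ implies $I(b)$ for all $b<_\alpha a$.
So~\eqref{eq:one} and~\eqref{eq:two} give $I(a)\leftrightarrow\neg J(a)$ for all $a\in\alpha$, and the set $\{a\in\alpha:I(a)\}$ exists by $\Delta^1_1$-comprehension.
By~\eqref{eq:one} and~\eqref{eq:two} again, its complement in $\alpha$ has no least element.
As $\alpha$ is well-ordered, the complement is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:guess}, $T$ proves~\eqref{eq:guess}.
The proof uses finitely many of the $\Sigma^1_3$-axioms of $T$, and their conjunction is equivalent over $\ACA$ to a sentence $\exists C\forall U\exists V\xi(U,V,C)$ with $\xi$ arithmetical.
Thus $T_\xi$ proves~\eqref{eq:guess}.
Apply Lemma~\ref{lem:kpt} with $\vec Z=(\alpha,X,N)$ and $\pi\equiv\WO(\alpha)$ to obtain $k$ and $Q_0,\dots,Q_k$.

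Let $\U$ be a model of $T+\DCA$, and interpret $C$ so that $\U\models T_\xi$.
Fix a well-ordering $\alpha$ and a set $X$ in $\U$; we omit them from the notation.
Call $j\le k$ \emph{cofinal} if $\U\models\forall N_0\exists N\ge N_0\,\exists n\,Q_j(n,N)$.
By~\ref{Q1}, $0$ is cofinal, and by~\ref{Q3}, $k$ is not.
Since $k$ is standard, there is a cofinal $j<k$ such that $j+1$ is not cofinal.
Choose a number $N_0$ of $\U$ such that
\begin{equation}\label{eq:last}
\U\models\forall N\ge N_0\,\neg\exists n\,Q_{j+1}(n,N),
\end{equation}
and consider the $\Sigma^1_1$-formula
\[
R(x,e):\equiv\exists N\exists n\bigl(N\ge N_0\land N>x\land Q_j(n,N)\land n[x]=e\bigr).
\]
Condition~\ref{R1} holds in $\U$ because $j$ is cofinal.
For~\ref{R2}, we argue in $\U$.
Let $H$ be a hierarchy up to $b$, let $x=\langle m,b\rangle$, and let $N$ and $n$ witness $R(x,e)$.
If $H(x)\ne e$, then $n$ and $H$ disagree at $b$, since $x<N$.
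By Lemma~\ref{lem:guess}(ii) there is $G$ with $\theta(n,G,\alpha,X,N)$, so~\ref{Q2} gives $\exists n'\,Q_{j+1}(n',N)$.
This contradicts~\eqref{eq:last}.

By Lemma~\ref{lem:cut}, $\U$ contains a hierarchy up to every $a\in\alpha$.
Since $\alpha$ and $X$ were arbitrary, $\U\models\ATR$, and the theorem follows by completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $T$ proves $\DCA$, then it proves $\wAC$, and $T+\DCA$ has the same theorems as $T$.
So $T\vdash\ATR$ by Theorem~\ref{thm:B}.
The last claim follows because $\ATR$ is $\Pi^1_2$-axiomatized and proves $\SAC$, which proves $\DCA$.
\end{proof}

We record two reformulations.
The first shows that no $\Pi^1_3$-sentence distinguishes the failure of $\DCA$ from the failure of $\ATR$.

\begin{corollary}\label{cor:cons}
The theories $\ACA+\neg\DCA$, $\ACA+\neg\SAC$ and $\ACA+\neg\ATR$ have the same $\Pi^1_3$-theorems.
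\end{corollary}

\begin{proof}
The theories are listed in decreasing order of strength.
If the first proves a $\Pi^1_3$-sentence $\varphi$, then $\ACA+\neg\varphi$ proves $\DCA$, and hence $\ATR$ by Theorem~\ref{thm:A}.
So the third proves $\varphi$.
\end{proof}

An extension of a structure $\U$ is \emph{$\Sigma^1_2$-elementary} if every $\Sigma^1_2$-formula with parameters in $\U$ has the same truth value in both structures.
The extension may contain new numbers.

\begin{corollary}\label{cor:models}
A model $\U$ of $\ACA$ satisfies $\ATR$ if and only if every $\Sigma^1_2$-elementary extension of $\U$ satisfies $\DCA$.
\end{corollary}

\begin{proof}
If $\U\models\ATR$, then every such extension satisfies the $\Pi^1_2$-axioms of $\ATR$, and hence $\DCA$.
Conversely, suppose that every such extension satisfies $\DCA$.
By compactness, $\DCA$ follows over $\ACA$ from finitely many $\Sigma^1_2$- and $\Pi^1_2$-sentences true in $\U$, with constants for elements of $\U$.
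Quantifying the constants existentially in their conjunction gives a $\Sigma^1_3$-sentence $\sigma$ such that $\U\models\sigma$ and $\ACA+\sigma\vdash\DCA$.
By Theorem~\ref{thm:A}, $\U\models\ATR$.
\end{proof}

\section{\texorpdfstring{Inverting $\omega$-model reflection with a parameter}{Inverting omega-model reflection with a parameter}}\label{sec:inv}

We use the conventions of~\cite[Section~2]{Ich26}.
A coded $\omega$-model is a set $\M$ whose members are the columns $(\M)_j$.
Satisfaction of a fixed formula in $\M$ is expressed by relativizing its set quantifiers, and so is arithmetical.

\begin{definition}\label{def:inv}
For a formula $\psi(P)$ whose only free variable is the set variable $P$, put
\[
\wRFN(\psi;P):\equiv\forall Y\exists\M\bigl(P,Y\in\M\land\M\models\ACA+\psi(P)\bigr).
\]
We say that $\omega$-model reflection is \emph{invertible with a parameter on the cone above $\chi$} if for every $\Pi^1_2$-formula $\varphi(P)$ with $\ACA\vdash\forall P(\varphi(P)\to\chi)$ there is a formula $\psi(P)$ with $\ACA\vdash\forall P\bigl(\varphi(P)\leftrightarrow\wRFN(\psi;P)\bigr)$.
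\end{definition}

The next two propositions relativize Theorems~1.2 and~1.1 of~\cite{Ich26}, and the arguments are Ichikawa's.
We include them because the versions with a parameter are not proved there.

\begin{proposition}\label{prop:rule}
Let $\psi(P)$ be a formula and $\gamma(n,Y,P)$ an arithmetical formula.
If $\ACA+\wRFN(\psi;P)$ proves $\forall n\exists Y\gamma(n,Y,P)$, with $P$ regarded as a constant, then it proves $\exists W\forall n\,\gamma(n,(W)_n,P)$.
\end{proposition}

\begin{proof}
Suppose that $\U$ is a model of $\ACA+\wRFN(\psi;P)$ with no such $W$.
For each standard $k$, the model $\U$ contains coded $\omega$-models $\M_0,\dots,\M_k$ of $\ACA+\psi(P)$ such that $P\in\M_i$ for $i\le k$ and $\M_i\in\M_{i+1}$ for $i<k$.
Every member of $\M_i$ is then a member of $\M_{i+1}$.
If every $n$ had a witness in $\M_k$, then choosing the witnesses of least index would give $W$ by arithmetical comprehension.
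So some number $b$ has no witness in any of $\M_0,\dots,\M_k$.

By compactness, some model $\U^*$ of $\ACA$ contains such a chain $\M_i$ indexed by all $i\in\omega$, and a number $b$ with no witness in any $\M_i$.
Let $\N$ consist of the numbers of $\U^*$ and the members of the $\M_i$.
Finitely many sets of $\N$ always lie in one $\M_i$, so $\N\models\ACA$.
Each $\M_i$ is itself a set of $\N$, so $\N\models\wRFN(\psi;P)$.
But $\N\models\forall Y\neg\gamma(b,Y,P)$, contrary to the hypothesis.
\end{proof}

For linear orders, $K\unlhd L$ means that $K$ is isomorphic to an initial segment of $L$, and $K\lhd L$ that it is isomorphic to a proper one.
By~\cite[Proposition~2.3]{Ich26}, $\ATR$ proves the following: for every well-ordering $K$ and every set $Z$, there is a coded $\omega$-model of $\ACA$ that contains $K$ and $Z$ and satisfies $\forall L(\WO(L)\to L\unlhd K\lor K\lhd L)$.

\begin{proposition}\label{prop:fgh}
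For every $\Pi^1_2$-formula $\varphi(P)$ there is a $\Pi^1_2$-formula $\eta(P)$ such that $\ACA\vdash\wRFN(\eta;P)\to\varphi(P)$ and $\ATR\vdash\varphi(P)\to\wRFN(\eta;P)$.
\end{proposition}

\begin{proof}
Let $\Tr(e,P)$ be a $\Pi^1_2$-formula with $\ACA\vdash\Tr(\gn{\eta},P)\leftrightarrow\eta(P)$ for every $\Pi^1_2$-formula $\eta(P)$.
By the Kleene normal form theorem, there are linear orders $L_{P,X}$ and $K_{e,P,Y}$, uniformly computable from their subscripts, such that $\ACA$ proves
\begin{align*}
\varphi(P)&\leftrightarrow\forall X\neg\WO(L_{P,X}),\\
\WO(K_{e,P,Y})&\leftrightarrow\neg\exists\M\bigl(P,Y\in\M\land\M\models\ACA+\Tr(e,P)\bigr).
\end{align*}
By the diagonal lemma, there is a $\Pi^1_2$-formula $\eta(P)$ such that, writing $K_Y$ for $K_{\gn{\eta},P,Y}$,
\[
\ACA\vdash\eta(P)\leftrightarrow\forall X\bigl(\WO(L_{P,X})\to\exists Y\,K_Y\lhd L_{P,X}\bigr).
\]
Thus $\wRFN(\eta;P)$ says that no $K_Y$ is well-ordered.

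Assume $\wRFN(\eta;P)$ and $\WO(L_{P,X})$.
A coded $\omega$-model of $\ACA+\eta(P)$ containing $P$ and $X$ satisfies $\WO(L_{P,X})$, so it provides $Y$ with $K_Y\lhd L_{P,X}$.
Then $K_Y$ is well-ordered, a contradiction.
This proves the first claim.

Now assume $\ATR$ and $\WO(K_Y)$.
Take $\M$ as in the result quoted above, for $K=K_Y$ and $Z=P\oplus Y$.
Since $K_Y$ is well-ordered, $\M\models\neg\eta(P)$.
So for some $X\in\M$, the model $\M$ satisfies $\WO(L_{P,X})$ and $\neg(K_Y\lhd L_{P,X})$.
By the choice of $\M$, we have $L_{P,X}\unlhd K_Y$.
Hence $L_{P,X}$ is well-ordered, and $\varphi(P)$ fails.
\end{proof}

For reflection principles, the additional hypothesis $\DCA$ of Theorem~\ref{thm:B} can be removed.

\begin{corollary}\label{cor:rfn}
Let $\psi$ be a sentence, and put $S:=\ACA+\wRFN(\ACA+\psi)$.
If $S$ proves $\wAC$, then $S$ proves $\ATR$.
\end{corollary}

\begin{proof}
The theory $S$ is $\Pi^1_2$-axiomatized, so $S+\SAC\vdash\ATR$ by Theorem~\ref{thm:B}.
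By~\cite[Corollary~4.5]{Ich26}, $S+\SAC$ is $\Pi^1_2$-conservative over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume~(i).
Every $\varphi(P)$ as in Definition~\ref{def:inv} implies $\ATR$ over $\ACA$, so it is equivalent to $\wRFN(\eta;P)$ by Proposition~\ref{prop:fgh}.
This gives~(ii).
We also get~(iii), by~\cite[Theorem~1.1]{Ich26} and $\ATR\vdash\wAC$.

Assume~(ii), and let $\gamma(n,Y,P)$ be arithmetical.
The $\Pi^1_2$-formula $\chi\land\forall n\exists Y\gamma(n,Y,P)$ is equivalent over $\ACA$ to some $\wRFN(\psi;P)$.
By Proposition~\ref{prop:rule}, it implies $\exists W\forall n\,\gamma(n,(W)_n,P)$ over $\ACA$.
Since any finite list of parameters can be coded into $P$, we have $\ACA+\chi\vdash\SAC$, and~(i) follows from Theorem~\ref{thm:A}.

Finally, assume~(iii).
Then $\chi$ itself is equivalent over $\ACA$ to some $\wRFN(\ACA+\psi)$, and~(i) follows from Corollary~\ref{cor:rfn}.
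\end{proof}

\section{Concluding remarks}\label{sec:concl}

The principle $\JI$ of~\cite{Mon06} says, in our notation, that along a well-ordering there is a hierarchy up to $a$ whenever there is one up to each $b<a$.
It follows from weak choice, but it is too weak for Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{proposition}\label{prop:JI}
There is a true $\Pi^1_2$-sentence $\chi$ such that $\ACA+\chi\vdash\JI$ and $\SAC+\chi\nvdash\ATR$.
\end{proposition}

\begin{proof}
Let $\zeta$ be the following $\Pi^1_1$-sentence: there is a least code $p$ of a proof of a contradiction in $\PA$, and no linear order carries a hierarchy, over any set, up to an element with at least $p$ predecessors.
Put $\chi:\equiv\zeta\lor\ATR$.

To see that $\chi$ implies $\JI$, assume $\zeta$ and suppose that there is a hierarchy up to each $b<a$.
If $a$ is the least element or a successor, one jump gives a hierarchy up to $a$.
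Otherwise, arithmetical induction shows that some $b<a$ has at least $p$ predecessors, contradicting $\zeta$.

Now take a recursively saturated model of $\PA+\neg\mathrm{Con}_{\PA}$.
Its parametrically definable sets form a model of $\SAC$~\cite{BS75}, in which $p$ is nonstandard.
A hierarchy of the kind excluded by $\zeta$ would compute $\varnothing^{(n)}$ for every standard $n$, whereas each set of the model is computable from a single $\varnothing^{(n)}$ with $n$ standard.
So $\zeta$ holds in this model, and $\ATR$ fails.
\end{proof}

Thus, among $\SAC$, $\DCA$, $\wAC$ and $\JI$, only one case is left.

\begin{question}
Does every $\Pi^1_2$-sentence that implies $\wAC$ over $\ACA$ imply $\ATR$?
\end{question}

By Corollary~\ref{cor:rfn}, a counterexample cannot be an $\omega$-model reflection principle.
Our proof does not apply because the witnesses for the formula $R$ include solutions to the $\Pi^1_2$-axioms, and these need not be unique.

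The finiteness of $k$ is also essential to the proof, so it says nothing about consequence in $\omega$-logic.

\begin{question}
Let $\chi$ be a $\Pi^1_2$-sentence such that every $\omega$-model of $\ACA+\chi$ satisfies $\DCA$.
Does every $\omega$-model of $\ACA+\chi$ satisfy $\ATR$?
\end{question}

The conclusion does hold for those $\omega$-models that satisfy $\SDC$, since this theory proves $\Pi^1_1$ transfinite induction and $\omega$-model reflection for $\Sigma^1_3$-formulas~\cite[Theorem~VIII.5.12]{Sim09}.
Indeed, suppose that in such a model there is no hierarchy over $X$ up to some element of a well-ordering $\alpha$.
By reflection and transfinite induction, there is a least $a\in\alpha$ such that some coded $\omega$-model of $\ACA+\chi$ contains $\alpha$ and $X$ but no hierarchy up to $a$.
This coded model contains a hierarchy up to each $b<_\alpha a$, so it satisfies neither $\JI$ nor $\DCA$, contrary to the hypothesis.

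Finally, the parameter-free form of~\cite[Question~6.1]{Ich26} remains open.
Our argument needs parameters in two places: the sets $\alpha$ and $X$ are arbitrary, and one bound $k$ has to serve for all $N$.
Without parameters, $N$ must be given by a definition, and the bound may depend on that definition.

\end{document}
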